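# The computational limits of aggregation in ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider supervised ranking when each query receives $k$ independent partial preference judgments and some linear scoring function orders the $m$ items correctly. The noise may otherwise vary arbitrarily across queries. One judgment per query is then statistically sufficient, and we ask how many an efficient procedure needs. For click data the answer does not depend on $m$. For every loss in the NDCG family, $O(\varepsilon^{-6})$ clicks per query give excess risk $\varepsilon$ in fully polynomial time. With more queries, $O(\varepsilon^{-1/2}\log(1/\varepsilon))$ clicks suffice, and this is optimal up to the logarithm. For paired comparisons from a known design, we find the best excess risk exactly for every $k$; it is asymptotic to $0.4392/k^2$. When users choose the pairs themselves, the number of comparisons needed per query is $m$ up to logarithmic factors, even in low-noise settings. The upper bounds are unconditional and come from a single stochastic update. The lower bounds apply to all efficient procedures and assume the subexponential hardness of learning with errors.

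## 1. Introduction

Ranking systems are trained on fragments. A user clicks on one result or compares one pair, and from many such fragments we wish to learn a rule that orders all the items of a new query. The theory of classification suggests minimizing a convex surrogate loss, but Duchi, Mackey and Jordan [14] showed that the usual pairwise surrogates are inconsistent for ranking, even when the noise is low. They proposed aggregating $k$ judgments on the same query into a more complete structure, and they proved consistency as $k$ and the sample size grow. Later work extended the negative results to all convex surrogates of low dimension [5, 19], and showed that aggregation can restore consistency in other problems as well [8].

This leaves two basic questions. Is aggregation needed only by surrogate methods, or by every efficient procedure? And how many judgments per query are needed? The second question decides whether the approach can be used at all. Most queries are seen only a few times, whereas ranking $m$ items from the clicks on one query takes order $m$ clicks.

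We answer both questions for linear scoring functions, the class used in the experiments of [14]. We assume only that some linear score orders the items correctly, with a margin. Up to the margin, this is Manski's rank-order condition [17], and it is close to the monotone reward model of Diakonikolas, Kontonis, Tzamos and Zarifis [12]. The number of judgments per query that an efficient procedure needs for excess risk $\varepsilon$ turns out to depend on how the data arise.

| Data | Sufficient | Necessary |
|---|---|---|
| Clicks | $O(\varepsilon^{-1/2}\log(1/\varepsilon))$ | $\Omega(\varepsilon^{-1/2})$ |
| Comparisons, known design | $(0.6627\ldots+o(1))\,\varepsilon^{-1/2}$ | the same |
| Comparisons, self-selected | $O(\varepsilon^{-2}m\log^3m)$ | $\Omega(m/\log(nm))$ for small constant $\varepsilon$ |

Here $n$ is the number of queries. The first two upper bounds take polynomial time for each fixed $\varepsilon$ (for designs whose positive probabilities are at least inverse polynomial). For clicks we also give a fully polynomial procedure that uses $O(\varepsilon^{-6})$ clicks per query. Thus aggregation is necessary for every efficient procedure, but for clicks it need not come close to ranking any single query.

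The closest earlier results concern $m=2$ and $k=1$, which is the problem of learning a halfspace with Massart noise. There, efficient algorithms attain the upper bound on the noise rate rather than the Bayes risk [6, 7, 10], and there is strong evidence that they cannot do better [9, 11, 18]. For general $m$, the algorithm of [12] gains a fixed advantage over a random action when the expected rewards are separated by a gap. Our update adapts the inverse-margin weighting of [12] and of the Perspectron of Chandrasekaran, Kontonis, Stavropoulos and Tian [6]. Our reduction adapts that of Diakonikolas, Kane, Manurangsi and Ren [11], together with the small shift of Nasser and Tiegel [18]. Moment matching against polynomial approximation is a standard device in functional estimation [4, 16]. Repeated judgments have also been studied for crowds containing perfect labelers [2] and for recovering one ranking from heterogeneous users [1].

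Section 2 describes the setting. Section 3 introduces the statistics into which we aggregate judgments and shows how to learn from them. Section 4 gives the main results, and Section 5 concludes. All proofs are in the appendices.

## 2. Ranking from repeated judgments

A query consists of feature vectors $x_1,\dots,x_m$ in the unit ball of $\mathbb R^d$ and an unobserved law $\mu$ for a preference judgment $Y$. Queries are drawn i.i.d., and two queries may have the same features but different laws. We observe $n$ *records*. Each contains the features of a query and $k$ independent judgments $Y_1,\dots,Y_k\sim\mu$.

A ranking is a permutation $\pi$, where $\pi(i)$ is the position of item $i$. For a loss $L(\pi,Y)\in[0,1]$, write
$$\ell(\pi,\mu)=\mathbb E_\mu L(\pi,Y),\qquad \operatorname{reg}(\pi,\mu)=\ell(\pi,\mu)-\min_{\pi'}\ell(\pi',\mu).$$
The *excess risk* of a rule $f$ that maps features to rankings is $\mathcal E(f)=\mathbb E\operatorname{reg}(f(x),\mu)$.

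We consider three kinds of data. Each comes with a measure $b_{ij}=-b_{ji}$ of the preference for item $i$ over item $j$.

1. *Selection data.* The judgment $Y\in\{0,e_1,\dots,e_m\}$ records the item clicked, if any. We set $p=\mathbb E_\mu Y$ and $b_{ij}=p_i-p_j$. For discounts $1\ge\omega_1\ge\dots\ge\omega_m\ge0$, the loss is
$$L(\pi,Y)=1-\sum_j\omega_{\pi(j)}Y_j .$$
This is the normalized discounted cumulative gain (NDCG) family for a single click. It includes the reciprocal rank loss, $\omega_j=1/j$, and the top-$r$ loss, $\omega_j=1(j\le r)$.

2. *Designed comparisons.* A pair $\{i,j\}$ is drawn with known probability $w_{ij}$, and a user reports a winner. The matrix $Y$ has a single nonzero entry, $Y_{ij}=1$, when $i$ beats $j$. We set
$$b_{ij}=\mathbb E_\mu[Y_{ij}-Y_{ji}],\qquad L(\pi,Y)=\sum_{i\ne j}Y_{ij}1(\pi(i)>\pi(j)).$$

3. *Self-selected comparisons.* The judgments and loss are as above, but the law of the compared pair is unknown and may depend on the query.

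Our only modeling assumption is the following.

**Assumption A.** There are a known $\gamma>0$ and an unknown $\theta^*$ with $\|\theta^*\|\le1$ such that, almost surely, $b_{ij}>0$ implies $\langle\theta^*,x_i-x_j\rangle\ge\gamma$.

Sorting by $\langle\theta^*,x_i\rangle$ then has zero excess risk. Linear scores induce at most $(nm)^{O(d)}$ patterns of rankings on $n$ queries. Hence empirical risk minimization has excess risk $O(\sqrt{d\log(nm)/n})$ already for $k=1$, and any need for aggregation is computational.

We say that a problem has *size* $N$ if $m,d,1/\gamma\le N$. A procedure is *efficient* if, for some $\zeta>0$, training it and evaluating its rule take time at most $\exp((\log N)^{2-\zeta})$. This includes every polynomial-time procedure, and the rule need not be linear. The *worst-case excess risk* is the supremum of $\mathbb E\,\mathcal E(\hat f)$ over problems of size $N$ satisfying Assumption A. Here the loss, the design and $m\le\sqrt N$ are given and may depend on $N$. As in [11], we treat real arithmetic as exact.

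The lower bounds rest on the hardness of learning with errors (LWE). Let $\sigma$ be uniform on $\{\pm1\}^{D-1}\times\{1\}$. A *null* sample $v$ is uniform on $(\mathbb R/\mathbb Z)^D$. In a *planted* sample the first $D-1$ coordinates are uniform, and $\langle\sigma,v\rangle=e\bmod 1$ for an independent Gaussian $e$ with mean zero and standard deviation $D^{-11}$.

**Assumption B.** For every $\zeta>0$, every (possibly nonuniform) algorithm running in time $\exp(D^{1-\zeta})$ distinguishes null from planted samples with advantage tending to zero.

Lemma 2.5 of [11] derives the hardness of this version, for every inverse polynomial noise level, from the subexponential hardness of standard LWE.

Throughout, $C$ and $c$ denote positive universal constants, and $t_-=\max(-t,0)$.

## 3. Aggregation through certificates

Rather than aggregate judgments into an estimate of the best ranking, we aggregate them into evidence against the current ranking. The evidence may be very noisy. We require only that its mean never point in the wrong direction, and that its mean be negative when the current ranking is poor.

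**Definition 1.** A *certificate* of order $k$, level $\varepsilon$ and size $B$ assigns a statistic $\hat a^\pi_{ij}(Y_1,\dots,Y_k)$ to each ranking $\pi$ and each pair with $\pi(i)<\pi(j)$. We require $\sum|\hat a_{ij}^\pi|\le B$. For every law $\mu$ of the given data type, the means $a_{ij}^\pi$ must satisfy:

(i) $a^\pi_{ij}$ is a nonnegative multiple of $b_{ij}$, where the multiple may depend on $\pi$ and $\mu$;

(ii) $\operatorname{reg}(\pi,\mu)\le\varepsilon-\sum_{\pi(i)<\pi(j)}a_{ij}^\pi$.

Averaging over the orderings of the judgments makes a certificate a $U$-statistic, as in [14].

A certificate yields a one-pass procedure. Start from $\theta_1=0$. On the $t$th record, let $\pi$ sort the items by decreasing $\langle\theta_t,x_i\rangle$, breaking ties by index, and set
$$\theta_{t+1}=\theta_t+\frac{\gamma}{2B\sqrt n}\sum_{\pi(i)<\pi(j)}\hat a^\pi_{ij}\,\frac{x_i-x_j}{\langle\theta_t,x_i-x_j\rangle+\gamma}.\tag{1}$$
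The output $\hat f$ sorts by an iterate drawn uniformly from $\theta_1,\dots,\theta_n$.

**Proposition 1.** *Under Assumption A, procedure (1) satisfies*
$$\mathbb E\,\mathcal E(\hat f)\le\varepsilon+\frac{2B}{\gamma\sqrt n}.$$

Definition 1 does not involve the features, so it remains only to construct certificates. Each one below is computable in time polynomial in $m$ and $k$.

## 4. The amount of aggregation required

The sharp bounds involve the Chebyshev polynomial $T_k$, through
$$\varepsilon_k=\max_{0\le s\le1}\frac{2s}{1+T_k(1+2s)}.\tag{2}$$
For example, $\varepsilon_1=1/2$, $\varepsilon_2=1/8$ and $\varepsilon_3\approx0.052$. Substituting $s=\sinh^2y$ turns the ratio into $\sinh^2y/\cosh^2(ky)$, so
$$k^2\varepsilon_k\to\Big(\max_{u\ge0}\frac{u}{\cosh u}\Big)^2=(0.6627\ldots)^2=0.4392\ldots.$$

### 4.1. Selection data

Suppose that the clicks on a query are uniform over an unknown half of the items. Any ranking formed from $o(m)$ of these clicks alone has top-$(m/2)$ regret $1/2-o(1)$. One might therefore expect the order of aggregation to grow with $m$. Our first result shows that it need not.

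Let $\Omega_r=\omega_1+\dots+\omega_r$ and $\kappa=\max_{r\le m/2}(2\Omega_r-\Omega_{2r})/r$.

**Theorem 1.** *Consider selection data with any $m$ and any discounts, under Assumption A.*

*(a) There is a certificate for which procedure (1) satisfies*
$$\mathbb E\,\mathcal E(\hat f)\le Ck^{-1/6}+\frac{Cmk^{1/6}}{\gamma\sqrt n}.$$

*(b) There is a certificate for which procedure (1) satisfies*
$$\mathbb E\,\mathcal E(\hat f)\le \frac{C\log^2(2k)}{k^2}+\frac{(2m)^{Ck}}{\gamma\sqrt n}.$$

*(c) Under Assumption B, for each fixed $k$, every efficient procedure has worst-case excess risk at least $\kappa\varepsilon_k-o(1)$ as $N\to\infty$.*

By part (a), $O(\varepsilon^{-6})$ clicks on each of $O(m^2\gamma^{-2}\varepsilon^{-4})$ queries give excess risk $\varepsilon$. Consistency in polynomial time thus holds whenever $k\to\infty$, however slowly relative to $m$.

Parts (b) and (c) determine the best rate in $k$ up to logarithmic factors whenever $\kappa$ is bounded below. We have $\kappa=1$ for the top-$r$ loss with $r\le m/2$, $\kappa\ge1/2$ for reciprocal rank, and $\kappa>0.36$ for the standard discount $1/\log_2(1+j)$.

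The reason for the independence of $m$ is that, if the current ranking is correct, the click probabilities decrease along it and so are nearly constant on most blocks of consecutive positions. Errors between blocks are visible in a few clicks. Errors within blocks make two clicks on the same item more likely. Such collisions are rare on any one query, but the update accumulates them across queries. The use of blocks and collisions comes from monotonicity testing [3]. The new difficulty is to make the evidence satisfy condition (i) exactly.

### 4.2. Designed comparisons

When the design is known, we can identify the limit exactly. Let $w_{\min}$ be the smallest positive $w_{ij}$.

**Theorem 2.** *Consider designed comparisons with any $m$ and any design, under Assumption A. There is a certificate for which procedure (1) satisfies*
$$\mathbb E\,\mathcal E(\hat f)\le\varepsilon_k+\frac{2(6/w_{\min})^k}{\gamma\sqrt n}.$$
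*Under Assumption B, for each fixed $k$, every efficient procedure has worst-case excess risk at least $\varepsilon_k-o(1)$ as $N\to\infty$.*

Without aggregation, no efficient procedure improves on the guarantee $1/2$ of a random ranking. With seven comparisons per query the limit is below $0.01$, but no fixed order gives consistency.

### 4.3. Self-selected comparisons

Both preceding results use a known scale for the preferences. The design supplies it in Theorem 2. In Theorem 1 it comes from the fact that the $i$th largest click probability is at most $1/i$. Self-selected comparisons have no such scale, and the answer changes.

Recall the low-noise condition of [14]: if $b_{ij}>0$ and $b_{jl}>0$, then $b_{il}\ge b_{ij}+b_{jl}$.

**Theorem 3.** *Consider self-selected comparisons under Assumption A. There is a certificate for which procedure (1) satisfies*
$$\mathbb E\,\mathcal E(\hat f)\le C\sqrt{\frac{m\log^3m}{k}}+\frac2{\gamma\sqrt n}.$$
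*Under Assumption B, suppose that $(\log N)^{13}\le m\le\sqrt N$ and $k\le cm/\log(nm)$. Then every efficient procedure has worst-case excess risk at least $c-o(1)$, even over low-noise problems.*

In this case, then, we need about as many judgments as it takes to rank a query from its own data. Randomizing the compared pairs removes this requirement, and the low-noise condition does not.

## 5. Conclusions

We have shown that aggregation is a computational necessity in supervised ranking, under a standard hardness assumption, and we have determined how much of it is needed for three kinds of partial preference data. For clicks and designed comparisons, the amount depends only on the target accuracy. For self-selected comparisons, it is nearly linear in the number of items.

Several questions remain. Theorems 1 and 3 leave logarithmic gaps. We do not know the best rate in $k$ for clicks when the number of queries must be a fixed polynomial in $m$; Theorem 1(a) gives $k^{-1/6}$. Finally, our sample sizes are polynomial in $1/\gamma$, and it would be interesting to replace this by a dependence on $\log(1/\gamma)$.

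## Appendix A. Proofs of the upper bounds

### A.1. Proof of Proposition 1

Let $g_t$ be the sum in (1), and put $z_{ij}=x_i-x_j$. Since $\pi$ sorts by $\theta_t$, every denominator is at least $\gamma$. Hence $\|g_t\|\le G:=2B/\gamma$, and the step size is $1/(G\sqrt n)$. Expanding $\|\theta_{t+1}-\theta^*\|^2$ and summing over $t$ gives
$$\frac1n\sum_{t=1}^n\langle g_t,\theta^*-\theta_t\rangle\le\frac G{\sqrt n}.$$

Condition (i) and Assumption A imply $a_{ij}^\pi(\langle\theta^*,z_{ij}\rangle+\gamma)\ge0$, whichever sign $a^\pi_{ij}$ has. Conditionally on $\theta_t$ and the $t$th query, therefore,
$$\mathbb E\langle g_t,\theta^*-\theta_t\rangle=\sum a_{ij}^\pi\left(\frac{\langle\theta^*,z_{ij}\rangle+\gamma}{\langle\theta_t,z_{ij}\rangle+\gamma}-1\right)\ge-\sum a_{ij}^\pi\ge\operatorname{reg}(\pi,\mu)-\varepsilon .$$
The query is independent of $\theta_t$, so averaging over $t$ proves the claim. ∎

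### A.2. Proof of Theorem 1(a)

Relabel the items so that $\pi$ is the identity. Let $\operatorname{top}_r(p)$ be the sum of the $r$ largest entries of $p$, and put $\operatorname{reg}_r=\operatorname{top}_r(p)-\sum_{i\le r}p_i$. With $\omega_{m+1}=0$,
$$\operatorname{reg}(\pi,\mu)=\sum_r(\omega_r-\omega_{r+1})\operatorname{reg}_r .$$
These weights are nonnegative and sum to at most one. It therefore suffices, for each $r$, to find $Q_i\ge0$ with
$$\operatorname{reg}_r+\sum_{i<m}(p_i-p_{i+1})Q_i\le\varepsilon,\tag{3}$$
together with bounded unbiased estimates of the summands. The zero certificate has level one, so we may assume $\eta:=k^{-1/6}\le1/2$.

We construct from $Y_2,\dots,Y_k$ a vector $\psi$ whose partial sums $\hat Q_i=\psi_1+\dots+\psi_i$ lie in $[0,3m/\eta]$ and which satisfies
$$\mathbb E\langle p,\psi\rangle\le27\eta-\operatorname{reg}_r.\tag{4}$$
Summation by parts gives $\langle p,\psi\rangle\ge\sum_{i<m}(p_i-p_{i+1})\hat Q_i$. Thus (3) holds with $Q_i=\mathbb E\hat Q_i$. The statistics $(Y_{1,i}-Y_{1,i+1})\hat Q_i$ then form a certificate of level $27\eta$ and size $6m/\eta$, as required.

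We use one elementary fact. If $S$ indexes the $j$ largest entries of an estimate $\hat v$ of $v$, then
$$\operatorname{top}_j(v)-\sum_{i\in S}v_i\le\sqrt{2j}\,\|\hat v-v\|.\tag{5}$$
Let $K=\lceil\eta^{-3}\rceil$, and write $v(S)=\sum_{i\in S}v_i$.

*Small $r$.* Suppose $r\le2K/\eta$. Let $S$ index the $r$ largest entries of the mean of $Y_2,\dots,Y_k$, and take $\psi=1_{[r]}-1_S$. Its partial sums are nonnegative. By (5),
$$\mathbb E\langle p,\psi\rangle+\operatorname{reg}_r\le\sqrt{2r/(k-1)}\le4\eta.$$

*Large $r$.* Suppose $r>2K/\eta$. Set $h=\lfloor\eta r/K\rfloor$ and $R=\lfloor r/h\rfloor$, so that $K/\eta\le r/h\le2K/\eta$. Extend all vectors by zeros, and split the positive integers into consecutive blocks $I_1,I_2,\dots$ of length $h$. At the end we keep only the first $m$ coordinates of $\psi$.

Let $M_l=p(I_l)$. Let $\hat M$ be the empirical version of $M$ from $Y_3,\dots,Y_k$, and put $\Delta=\|\hat M-M\|$. Then $\mathbb E\Delta^2\le1/(k-2)\le2\eta^6$.

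Choose $l_0\le K$ to minimize $\hat M_{l_0}+\hat M_{l_0+1}$. The minimum is at most $2/K$, so
$$M_{l_0}M_{l_0+1}\le(1/K+\Delta)^2.\tag{6}$$
Let $S$ be the union of the first $l_0$ blocks and the $R-l_0$ later blocks with the largest $\hat M_l$. Then $|S|\le r$.

For $v\ge0$, define the linear map
$$\Psi(v)=\sum_{l>l_0}\left[\frac{v(I_l)}h\big(1_{I_{l-1}}+1_{I_l}-1_{I_{l+1}}\big)-v\,1_{I_l}\right],$$
where $v\,1_{I_l}$ is the restriction of $v$ to $I_l$. The partial sums of the $l$th bracket rise to $v(I_l)$ on $I_{l-1}$. They stay in $[0,2v(I_l)]$ on $I_l$, and fall from $v(I_l)$ to zero on $I_{l+1}$. Hence
$$\psi=1_{[r]}-1_S+\frac r\eta\Psi(Y_2)$$
has partial sums in $[0,3m/\eta]$.

Let $V=\sum_{l>l_0}\sum_{j\in I_l}(p_j-M_l/h)^2$ be the variation within the later blocks. The terms between blocks telescope:
$$\langle p,\Psi(p)\rangle=\sum_{l>l_0}\frac{M_l(M_{l-1}-M_{l+1})}h-V=\frac{M_{l_0}M_{l_0+1}}h-V.\tag{7}$$

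We next compare $p(S)$ with $\operatorname{top}_r(p)$. Replacing $p$ by its block averages on the later blocks changes any sum of $r$ entries by at most $\sqrt{rV}$. So $\operatorname{top}_r(p)$ is at most
$$M_1+\dots+M_{l_0}+\sqrt{rV}+(\text{the sum of the }R+1\text{ largest later }M_l).$$
The smallest $l_0+1$ of these $R+1$ masses sum to at most $(l_0+1)/(R+1)\le2\eta$. Using (5) and $\sqrt{rV}\le rV/\eta+\eta/4$, we obtain
$$\operatorname{top}_r(p)\le p(S)+3\eta+\sqrt{2R}\,\Delta+\frac r\eta V.$$

Now average over $Y_2$, using $\mathbb E[\Psi(Y_2)\mid Y_3,\dots,Y_k]=\Psi(p)$. The terms in $V$ cancel by (7), and (6) gives
$$\mathbb E\langle p,\psi\rangle+\operatorname{reg}_r\le3\eta+\sqrt{2R}\;\mathbb E\Delta+\frac{2K}{\eta^2}\,\mathbb E(1/K+\Delta)^2\le3\eta+4\eta+20\eta .$$
This is (4). ∎

### A.3. Proof of Theorem 1(b)

We again verify (3), and we may assume $k\ge4$. Put $h=\lfloor k/2\rfloor-1$, $P(t)=T_h(1-2t)^2$ and $\Delta=(\log(2h)/h)^2$. For $s\ge0$ we have $T_h(1+2s)\ge1+2h^2s$ and $T_h(1+2s)\ge\frac12(1+2\sqrt s)^h$. Consequently
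$$P(t)\ge h^2t_-\ \text{ for all real }t,\qquad P(t)\ge h^2\ \text{ for }t\le-\Delta.\tag{8}$$

For any threshold $\tau$,
$$\operatorname{reg}_r\le\sum_{i\le r}(\tau-p_i)_++\sum_{j>r}(p_j-\tau)_+.$$
Take $\tau=p_r+\Delta/r$, and write $t_{ij}=i(p_i-p_j)$ for $i\le j$. Then
$$\operatorname{reg}_r\le\Delta+\sum_{i\le r}\frac{(t_{ir})_-}i+\sum_{j>r}p_j\,1(t_{rj}<-\Delta).$$
The terms with $i\le r/h^2$ sum to at most $rp_r/h^2$. Apply (8) to the others, and use $\sum_{r/h^2<i\le r}1/i\le1+2\log h$ and $\sum_jp_j\le1$. This gives
$$h^2(\operatorname{reg}_r-\Delta)\le3+2\log h-F,\tag{9}$$
where
$$F=(1-rp_r)+\sum_{r/h^2<i\le r}\frac{1-P(t_{ir})}i+\sum_{j>r}p_j\big(1-P(t_{rj})\big).$$

It remains to bound $F$ below by a nonnegative combination of the differences $p_l-p_{l+1}$. Let $U=U_{h-1}(1-2t)$, where $U_{h-1}$ is the Chebyshev polynomial of the second kind. Then
$$1-P(t)=4t(1-t)U^2=t\cdot4(1-t)^2U^2+(1-t)\cdot4t^2U^2.$$
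The factors multiplying $t$ and $1-t$ are squares. Moreover,
$$t_{ij}=i\sum_{l=i}^{j-1}(p_l-p_{l+1}),\qquad 1-t_{ij}\ge1-ip_i\ge\sum_{l<i}l\,(p_l-p_{l+1}).$$
Substitution shows that $F\ge h^2\sum_l(p_l-p_{l+1})Q_l(p)$, for explicit polynomials $Q_l$ that are nonnegative when $p\ge0$. By (9), inequality (3) holds with $\varepsilon=\Delta+(3+2\log h)/h^2$.

Each $(p_l-p_{l+1})Q_l(p)$ is a combination of polynomially many products of at most $2h+2\le k$ linear forms in $p$. Evaluating the forms in each product at distinct clicks gives an unbiased estimate. The forms have coefficients at most $m$, and the coefficients of $U$ are at most $C^k$ in absolute value. The size of the certificate is therefore at most $(2m)^{Ck}$. ∎

### A.4. Proof of the upper bound in Theorem 2

Let $R(t)=\frac{\varepsilon_k}2\big(1-T_k(1-2t)\big)$. On $[0,1]$ we have $0\le R\le\varepsilon_k$, with $R(0)=0$. On $[-1,0]$ we have $R\le0$, and (2) gives $t_-\le\varepsilon_k-R(t)$. Thus, throughout $[-1,1]$, $R(t)$ is a nonnegative multiple of $t$ and $t_-\le\varepsilon_k-R(t)$.

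For $w_{ij}>0$, set $a_{ij}=w_{ij}R(b_{ij}/w_{ij})$, and otherwise set $a_{ij}=0$. Since $|b_{ij}|\le w_{ij}$, condition (i) holds, and
$$\operatorname{reg}(\pi,\mu)\le\sum_{\pi(i)<\pi(j)}(b_{ij})_-\le\varepsilon_k-\sum_{\pi(i)<\pi(j)}a_{ij}.$$
Estimate $(b_{ij}/w_{ij})^l$ by the product of $(Y_{ij}-Y_{ji})/w_{ij}$ over the first $l$ judgments. The absolute values of the coefficients of $T_k(1-2t)$ sum to $T_k(3)\le6^k$. The size is therefore at most $(6/w_{\min})^k$. ∎

### A.5. Proof of the upper bound in Theorem 3

We may assume $k\ge2$. Hazan, Kale and Shalev-Shwartz [15] give a polynomial-time online algorithm that maintains, for every pair of $m$ items, a probability that one beats the other. Over any $T$ comparisons, its expected number of mistakes exceeds that of the best permutation by at most $C\sqrt{Tm\log^3m}$.

Run this algorithm on $Y_2,\dots,Y_k$. Let $\rho_{ij}=1-\rho_{ji}$ be the probability it assigns to $j$ beating $i$, averaged over the rounds. The judgments are i.i.d., so
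$$\sum_{i\ne j}\mathbb E[Y_{ij}]\,\mathbb E[\rho_{ij}]\le\min_{\pi'}\ell(\pi',\mu)+C\sqrt{m\log^3m/k}.$$
Take $\hat a_{ij}=(Y_{1,ij}-Y_{1,ji})\rho_{ij}$. This has size one and mean $b_{ij}\mathbb E\rho_{ij}$, which gives (i). The sum of these means over $\pi(i)<\pi(j)$ equals the left side above minus $\ell(\pi,\mu)$, which gives (ii). ∎

## Appendix B. Proofs of the lower bounds

We first construct a sign that is usually determined by a linear score but appears independent of the features. We then use moment matching to turn this sign into judgments.

### B.1. A hidden sign

**Lemma 1.** *Let $\alpha\in(0,1)$. For large $N$ there are $D=(\log N)^{2-o(1)}$ and a sampler with expected time polynomial in $N$ that turns LWE samples in dimension $D$ into i.i.d. pairs $(\Phi,Z)$. Here $Z\in\{+,-\}$, and $\Phi$ lies in a unit ball of dimension at most $N^{1/4}$.*

*(a) In the null case, $Z$ is independent of $\Phi$, and $\mathbb P(Z=-)\le\alpha$.*

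*(b) In the planted case, the following holds up to a total variation error $e^{-D}$ per pair. There is a unit vector $\theta$, depending only on $\sigma$, such that $|\langle\theta,\Phi\rangle|\ge N^{-1/4}$ almost surely and*
$$\mathbb P(Z=-\mid\Phi)=1\ \text{ if }\langle\theta,\Phi\rangle<0,\qquad \mathbb P(Z=-\mid\Phi)\le\alpha\ \text{ if }\langle\theta,\Phi\rangle>0 .$$
*Moreover, $\mathbb P(\langle\theta,\Phi\rangle<0)\ge(1-o(1))\alpha$, uniformly in $\alpha$.*

*Proof.* Set
$$\rho=D^{-2},\quad\delta=1/\log D,\quad\chi=\rho\sqrt D\log D,\quad\tau=D^{-10},\quad A=\sqrt D\log^3D.$$
Identify the torus with the cube $\mathcal C=[-\frac12,\frac12)^D$. We condition the noise on $|e|\le\tau$, which accounts for the total variation error. A planted sample then has density $\phi(\langle\sigma,v\rangle)$. The function $\phi$ has period one, integrates to one over a period, and vanishes at distance more than $\tau$ from $\mathbb Z$. In the null case $\phi\equiv1$.

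*The sampler.* Let $\Lambda_+=[1-\rho,1+\rho]$, and let
$$J=\{u:\lambda u\in\mathbb Z\text{ for some }\lambda\in\Lambda_+\}.$$
This is the union over integers $t$ of the intervals $J_t$ with endpoints $t/(1\pm\rho)$. Let $E$ be the set of these endpoints for $|t|\le D$.

Let $\Lambda_-$ consist of those $\lambda$ with $|\lambda-1|\le(1-\delta)\rho$ for which every $(t+\chi)/\lambda$, with $t\in\mathbb Z$ and $|t|\le D$, is at distance at least $10\tau$ from $E$. Each choice of $t$ and an endpoint excludes a set of length $O(\tau/\chi)$. The total excluded length is $O(D^2\tau/\chi)\le\delta\rho$, so
$$|\Lambda_-|\ge(1-2\delta)|\Lambda_+|.\tag{10}$$

Draw $Z=-$ with probability $\alpha'=(1-2\delta)\alpha$, and draw $\lambda$ uniformly from $\Lambda_Z$. Put $\chi_+=0$ and $\chi_-=\chi$. Add $\chi_Z$ modulo one to the last coordinate of an LWE sample to obtain $v'$, and set $\xi=v'/\lambda$. If $\xi\in\mathcal C/(1+\rho)$, accept $(\xi,Z)$ with probability $((1-\rho)/\lambda)^D$. Otherwise reject, and after any rejection start again.

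Each coordinate of $v'$ is marginally uniform, so the rejection probability given $(Z,\lambda)$ is $O(D\rho)=o(1)$. The acceptance probability cancels the Jacobian $\lambda^D$. Writing $u=\langle\sigma,\xi\rangle$, the accepted pair therefore has density proportional to $\mathbb P(Z)g_Z(u)$ on $\mathcal C/(1+\rho)$, where
$$g_Z(u)=\frac1{|\Lambda_Z|}\int_{\Lambda_Z}\phi(\lambda u-\chi_Z)\,d\lambda .$$
We will take $\Phi$ to be an injective function of $\xi$. In the null case $g_\pm\equiv1$, which proves (a).

*The posterior in the planted case.* We always have $|u|\le D/2$. If $g_+(u)>0$, then $u$ is within $2\tau$ of $J$. If $g_-(u)>0$, then $u$ is within $2\tau$ of some $(t+\chi)/\lambda$ with $\lambda\in\Lambda_-$, and so is at least $8\tau$ from $E$.

Let $W=\{u:g_-(u)>0,\ u\notin J\}$. Points of $W$ are at least $8\tau$ from $J$, so $Z=-$ with certainty on $W$. Every other point of the support is within $2\tau$ of $J$.

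Suppose $g_-(u)>0$ and $u\in J_t$. As $\lambda$ ranges over $\Lambda_+$, the quantity $\lambda u-t$ covers $[-\tau,\tau]$. Hence $|\Lambda_+|g_+(u)\ge1/|u|$. Also $|\Lambda_-|g_-(u)\le1/|u|$, because $\lambda u$ ranges over less than one period. By (10), $g_-(u)\le g_+(u)/(1-2\delta)$. Outside $W$, the posterior odds of $Z=-$ are thus at most $\alpha/(1-\alpha')\le\alpha/(1-\alpha)$.

*The location and mass of $W$.* If $g_-(u)>0$, then some $\lambda\in\Lambda_-$ has $\lambda u$ within $\tau$ of $\mathbb Z+\chi$. The interval $\Lambda_+u$ contains all points within $\delta\rho|u|$ of $\lambda u$, and no point farther than $2\rho|u|$ from it.

- If $|u|\ge A$, then $\delta\rho|u|>\chi+\tau$, so $u\in J$. Thus $W\subset[-A,A]$.
- If $|u|\le\sqrt{D\log D}$, then $2\rho|u|<\chi-\tau$, so $u\notin J$.

Since $\mathbb E\langle\sigma,v'\rangle^2=O(D)$, the second case has probability $1-o(1)$ given $Z=-$. Hence $\mathbb P(u\in W)\ge(1-o(1))\alpha$.

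*The linear score.* Take the product over the gaps $(a,a')$ of $J$ that meet $[-A,A]$:
$$q(u)=\prod(u-a-4\tau)(u-a'+4\tau).$$
This polynomial has degree $l\le5A$. It is negative on $W$ and positive on the rest of the support. On the support, each linear factor has absolute value at least $2\tau$.

Let $z_1,\dots,z_l$ be the roots of $q$. Define $\Phi=D^{-l}(1,\xi)^{\otimes l}$, and let $\theta$ be the normalization of $\bigotimes_i(-z_i,\sigma)$. Then $\|\Phi\|\le1$, and $\langle\theta,\Phi\rangle$ has the sign of $q(u)$. Since $\|(-z_i,\sigma)\|\le2D$, we have $|\langle\theta,\Phi\rangle|\ge D^{-12l}$. The dimension of $\Phi$ is $(D+1)^l\le D^{12l}$. Taking the largest $D$ with $D^{60A}\le N^{1/4}$ completes the proof. ∎

### B.2. From hidden signs to judgments

Fix $s>0$ and nodes $0\le v_0<\dots<v_h$. Let $\beta_l$ be the Lagrange weights, so that $q(-s)=\sum_l\beta_lq(v_l)$ for all polynomials $q$ of degree at most $h$. The weights have signs $(-1)^l$ and sum to one. Define
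$$\alpha^{-1}=\sum_{\beta_l>0}\beta_l,\qquad\nu'=\alpha\sum_{\beta_l>0}\beta_l\delta_{v_l},\qquad\nu=\frac\alpha{1-\alpha}\sum_{\beta_l<0}|\beta_l|\delta_{v_l}.$$
Then $\nu$ and $\nu'$ are probability measures on the nodes, and $\alpha\delta_{-s}+(1-\alpha)\nu$ has the same first $h$ moments as $\nu'$. Consequently, for $a\le\alpha$, the laws
$$a\delta_{-s}+(1-a)\nu\qquad\text{and}\qquad\nu_a:=\frac a\alpha\nu'+\Big(1-\frac a\alpha\Big)\nu\tag{11}$$
have the same first $h$ moments.

Given a pair from Lemma 1, set $t=-s$ if $Z=-$, and draw $t\sim\nu$ otherwise. In the null case, $t$ is independent of $\Phi$, and (11) shows that $\mathbb Et\ge0$.

In the planted case, define an *ideal* variable $t^\circ$ as follows. If $\langle\theta,\Phi\rangle<0$, set $t^\circ=-s$. Otherwise draw $t^\circ\sim\nu_a$ with $a=\mathbb P(Z=-\mid\Phi)$. Given $\Phi$, the variables $t$ and $t^\circ$ share their first $h$ moments. Only $t^\circ$ always agrees in sign with the score.

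In each reduction we form a record from one or more independent copies of $(\Phi,t)$. The features are functions of the $\Phi$'s, and the judgments are drawn from a law $\mu_t$. Replacing $t$ by $t^\circ$ defines the *ideal problem*. We verify three properties.

- **(P1)** The ideal problem has size $N$ and satisfies Assumption A. Its records are within total variation $o(1/(n+\log N))$ of the planted records.
- **(P2)** In the ideal problem, the identity ranking has excess risk at least $\varepsilon_*-o(1)$.
- **(P3)** In the null case, no rule improves on the risk of the identity ranking by more than $o(1)$.

**Lemma 2.** *Under Assumption B, properties (P1)–(P3) imply that every efficient procedure has worst-case excess risk at least $\varepsilon_*-o(1)$.*

*Proof.* Suppose that an efficient procedure has worst-case excess risk at most $\varepsilon_*-\eta$ for some $\eta>0$ and infinitely many $N$. Train it on $n$ generated records. On $\lceil\log N\rceil$ fresh records, estimate its *gain*, meaning the risk of the identity ranking minus its own risk. Declare "planted" if the estimate exceeds $\eta/4$.

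In the ideal problem the expected gain is at least $\eta-o(1)$ by (P2). The gain is at most one, so it exceeds $\eta/2$ with probability at least $\eta/2-o(1)$. By (P1) and Chebyshev's inequality, the test accepts planted samples with probability at least $\eta/2-o(1)$. By (P3), it accepts null samples with probability $o(1)$.

Since $D=(\log N)^{2-o(1)}$, the test runs in time $\exp(D^{1-\zeta'})$ for some $\zeta'>0$. This contradicts Assumption B. ∎

The error $e^{-D}$ in Lemma 1 is negligible for this many samples, and we ignore it below.

### B.3. Proofs of Theorem 1(c) and the lower bound in Theorem 2

Let $s$ attain the maximum in (2). Take $h=k$ and $v_l=(1-\cos(l\pi/k))/2$. Since $T_k(1-2v_l)=(-1)^l$, we have $\sum_l|\beta_l|=T_k(1+2s)$. Therefore
$$\alpha=\frac2{1+T_k(1+2s)},\qquad s\alpha=\varepsilon_k .$$
Each record uses one pair $(\Phi,t)$, and $\mu_t$ will be affine in $t\in[-1,1]$. The law of $k$ judgments is then a polynomial of degree at most $k$ in $t$. By (11), planted and ideal records have the same law.

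*Designed comparisons.* Let $x_i=(1-i/m)\Phi$. Draw a pair $i<j$ from the design, and let $i$ win with probability $(1+t)/2$, so that $b_{ij}=w_{ij}t$. The ideal problem satisfies Assumption A with $\theta^*=\theta$ and $\gamma=N^{-1/4}/m$. The identity ranking has regret $t_-$, which gives (P2) with $\varepsilon_*=\varepsilon_k$. In the null case the judgments are independent of the features and $\mathbb Et\ge0$, so the identity is optimal.

*Selection data.* Let $r$ attain the maximum defining $\kappa$, and assign features and click probabilities as follows.

| Items | Features | Click probability |
|---|---|---|
| $1,\dots,r$ | $(\Phi,1)/\sqrt2$ | $(1+t)/(2r)$ |
| $r+1,\dots,2r$ | $(-\Phi,1)/\sqrt2$ | $(1-t)/(2r)$ |
| the rest | $(0,-1)/\sqrt2$ | $0$ |

The ideal problem satisfies Assumption A with $\theta^*=(\theta,1)/\sqrt2$ and $\gamma=N^{-1/4}$. The identity ranking has regret $\kappa t_-$, which gives (P2) with $\varepsilon_*=\kappa\varepsilon_k$. It is again optimal in the null case.

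Lemma 2 completes both proofs. ∎

### B.4. Proof of the lower bound in Theorem 3

Let $M=\lfloor m/2\rfloor-1$ and $H=\lceil3\log_2(nm)\rceil$. For an efficient procedure and large $N$, our hypotheses give $M\ge H^6$.

*The nodes.* Take $s=1$ and the nodes $\{0,1,4,\dots,H^2\}\cup\{2\}$. For $1\le l\le H$,
$$\prod_{j=0}^H(1+j^2)\le4(H!)^2,\qquad\prod_{0\le j\le H,\ j\ne l}|l^2-j^2|=\tfrac12(H-l)!\,(H+l)!\ge\tfrac12(H!)^2.$$
The Lagrange weight at $l^2$ is therefore at most $24/((1+l^2)|l^2-2|)$ in absolute value. The weights at $0$ and $2$ are partial products of convergent infinite products, so they are bounded.

The weight at $0$ is at least $3$, so the negative weights have total mass at least $2$. It follows that $\alpha\ge c$ and that $\nu$ and $\nu'$ have means at most a universal constant $C_1$.

*The records.* Each record uses $M$ independent pairs $(\Phi_e,t_e)$. Items $2e-1$ and $2e$ have features $(\pm\Phi_e,0)$. Two spare items, $2M+1$ and $2M+2$, have features $(0,\pm1)$. Any remaining item has zero features and is never compared.

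Let $y=1/(2(C_1+3)M)$. If $y\sum_e(2+t_e)\le1$, define a judgment as follows:

- item $2e-1$ beats item $2e$ with probability $y(1+t_e)$;
- item $2e$ beats item $2e-1$ with probability $y$;
- with the remaining probability, item $2M+1$ beats item $2M+2$.

If the sum exceeds one, the last outcome always occurs.

The ideal problem has size $N$ and satisfies Assumption A with $\theta^*=(\theta,1)/\sqrt2$. The compared pairs are disjoint, so the low-noise condition holds.

*Total variation.* Condition on the features, and replace $t_e$ by $t_e^\circ$ one index at a time. At every stage the variables are independent, lie in $[-1,H^2]$, and have means at most $C_1$. By Hoeffding's inequality, any subset of them has sum at most $(C_1+1)M$ except with probability $\exp(-M/(2H^4))\le2^{-H}$.

Suppose that this bound holds for the indices other than $e$. Since $y(2+H^2)\le1/2$, the first definition of the judgment applies for all $t_e\in[-1,H^2]$. Its law is then $\mu_0+yt_e\,\varsigma$, where $\mu_0$ is a probability measure and $\varsigma$ is a difference of two point masses.

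In the law of $k$ judgments, the coefficient of $t_e^j$ is a signed measure of total mass at most $\binom kj(2y)^j$. Moments through order $H$ agree, so the replacement changes the law in total variation by at most
$$\sum_{j>H}\binom kj(2yH^2)^j\le\sum_{j>H}(6kyH)^j\le2^{-H},$$
provided that $12kyH\le1$. This condition follows from $k\le cm/\log(nm)$ for small enough $c$. The total error per record is at most $2M2^{-H}$, which proves (P1).

*The gap.* Except with probability $2^{-H}$, the identity ranking has regret $y\sum_e(t_e^\circ)_-$ in the ideal problem. Its excess risk is thus at least $yM\alpha-o(1)\ge c-o(1)$, which is (P2).

In the null case the judgments are independent of the features. Since $\mathbb Et_e\ge0$, we have $\mathbb Eb_{2e-1,2e}\ge-yH^22^{-H}$. No rule therefore gains more than $H^22^{-H}=o(1)$ over the identity, which is (P3). Lemma 2 completes the proof. ∎

## References

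[1] Aiyer, S. and Shao, H. (2026). How many repeated pairwise comparisons are needed for ranking under heterogeneity? arXiv:2610.10795.

[2] Awasthi, P., Blum, A., Haghtalab, N. and Mansour, Y. (2017). Efficient PAC learning from the crowd. *COLT*.

[3] Batu, T., Kumar, R. and Rubinfeld, R. (2004). Sublinear algorithms for testing monotone and unimodal distributions. *STOC*.

[4] Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39**.

[5] Calauzènes, C., Usunier, N. and Gallinari, P. (2012). On the (non-)existence of convex, calibrated surrogate losses for ranking. *NeurIPS*.

[6] Chandrasekaran, G., Kontonis, V., Stavropoulos, K. and Tian, K. (2024). Learning noisy halfspaces with a margin: Massart is no harder than random. *NeurIPS*. The main guarantee was obtained independently in [13].

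[7] Chen, S., Koehler, F., Moitra, A. and Yau, M. (2020). Classification under misspecification: Halfspaces, generalized linear models, and evolvability. *NeurIPS*.

[8] Cheng, C. and Duchi, J. (2025). Some robustness properties of label cleaning. arXiv:2509.11379.

[9] Diakonikolas, I. and Kane, D. (2022). Near-optimal statistical query hardness of learning halfspaces with Massart noise. *COLT*.

[10] Diakonikolas, I., Gouleakis, T. and Tzamos, C. (2019). Distribution-independent PAC learning of halfspaces with Massart noise. *NeurIPS*.

[11] Diakonikolas, I., Kane, D., Manurangsi, P. and Ren, L. (2022). Cryptographic hardness of learning halfspaces with Massart noise. *NeurIPS*; arXiv:2207.14266.

[12] Diakonikolas, I., Kontonis, V., Tzamos, C. and Zarifis, N. (2024). Online learning of halfspaces with Massart noise. arXiv:2405.12958.

[13] Diakonikolas, I. and Zarifis, N. (2024). A near-optimal algorithm for learning margin halfspaces with Massart noise. *NeurIPS*.

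[14] Duchi, J. C., Mackey, L. and Jordan, M. I. (2013). The asymptotics of ranking algorithms. *Ann. Statist.* **41** 2292–2323.

[15] Hazan, E., Kale, S. and Shalev-Shwartz, S. (2012). Near-optimal algorithms for online matrix prediction. *COLT*; arXiv:1204.0136.

[16] Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113**.

[17] Manski, C. F. (1975). Maximum score estimation of the stochastic utility model of choice. *J. Econometrics* **3**.

[18] Nasser, R. and Tiegel, S. (2022). Optimal SQ lower bounds for learning halfspaces with Massart noise. *COLT*.

[19] Ramaswamy, H. G. and Agarwal, S. (2016). Convex calibration dimension for multiclass loss matrices. *J. Mach. Learn. Res.* **17**.
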